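\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Ser}{\Spec^{\mathrm{Ser}}\Perf}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
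\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Serre invariant loci that are schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito proved that a Gorenstein proper variety $X$ is determined by its perfect derived category if the Serre invariant locus of its Matsui spectrum is a separated scheme whose components of dimension $\dim X$ are all isomorphic. We show that for normal complex varieties the last assumption can be deleted unless $X$ is fibered in curves of genus one. For smooth projective varieties we also treat the remaining case. Exceptions occur only for genus one fibrations of period $5$ or at least $7$, and there we bound the number of Fourier--Mukai partners sharply. In dimension at most three, separatedness can be deleted as well. The main step is a construction of fixed prime thick subcategories from stability. It shows that if the locus is a scheme, then at most one $K$-trivial curve passes through a very general point.
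\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Ito25}, Ito extends the reconstruction theorem of Bondal--Orlov \cite{BO01} and Ballard \cite{Bal11}, building on joint work with Matsui \cite{IM24}. Ampleness of $\omega_X^{\pm1}$ is replaced by conditions on the Serre invariant locus $\Ser X$, a ringed space whose points are the prime thick subcategories fixed by the Serre functor. For a Gorenstein proper variety $X$ of dimension $n$, there are three conditions:
\begin{itemize}
\item[(a)] $\Ser X$ is a scheme;
\item[(b)] this scheme is separated;
\item[(c)] its reduced $n$-dimensional connected components are all isomorphic.
\end{itemize}
Under (a) and (b), every variety $Y$ with $\Perf Y\simeq\Perf X$ is a connected component. Condition (c) then gives $X\cong Y$. This is \cite[Theorem 1.1]{Ito25}.

Thus (c) assumes the very comparison that one would like to prove. In this paper, we determine what happens without it. We work over $\C$. A \textbf{curve fibration} on $X$ is a smooth proper morphism $X^\circ\to T$ with connected one-dimensional fibers, defined on a dense open subset $X^\circ\subset X$ and considered up to shrinking $T$. If the fibers have genus one, its \textbf{period} is the order of the generic fiber as a torsor under its Jacobian. A proper curve in $X$ is \textbf{$K$-trivial} if $\omega_X$ has degree zero on it.

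\begin{theorem}[Theorems \ref{thm:curves} and \ref{thm:normal}]\label{intro1}
Let $X$ be a normal Gorenstein proper variety such that $\Ser X$ is a scheme. Then the following hold.
\begin{enumerate}
\item At most one $K$-trivial curve passes through a very general point of $X$. If there is one, it is a fiber of a genus one fibration.
\item If $\Ser X$ is separated and $X$ has no genus one fibration, then every variety $Y$ with $\Perf Y\simeq\Perf X$ is isomorphic to $X$.
\end{enumerate}
\end{theorem}

For smooth projective varieties we can also handle genus one fibrations, and in low dimension we can remove (b). Let $\FM(X)$ be the set of isomorphism classes of smooth projective varieties $Y$ with $\Perf Y\simeq\Perf X$, and let $\varphi$ be Euler's function.

\begin{theorem}[Theorem \ref{thm:smooth}, Example \ref{ex:sharp}]\label{intro2}
Let $X$ be a smooth projective variety such that $\Ser X$ is a scheme. If $\dim X\ge4$, suppose this scheme is separated. Then $\FM(X)=\{X\}$, unless $X$ has a genus one fibration of period $\delta=5$ or $\delta\ge7$. In that case
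\[
|\FM(X)|\le\varphi(\delta)/2 .
\]
For each such $\delta$, equality is attained by a surface satisfying \textup{(a)} and \textup{(b)}.
\end{theorem}

Let us compare these statements with earlier work. Conditions (a)--(c) hold if $\omega_X$ is $\otimes$-ample, that is, if its powers generate $\Perf X$ \cite{Ito25}. They also hold for elliptic curves \cite{HO22}. Ito and Olander characterized $\otimes$-ampleness \cite{IO25}, and later proved reconstruction whenever $\omega_X$ is non-torsion on the normalization of every proper curve \cite{IO26}. These are sufficient conditions on $\omega_X$; they exclude genus one fibrations and do not describe what (a) implies. Points of the Serre invariant locus lying on no Fourier--Mukai partner were found for K3 surfaces and abelian varieties in \cite{HO24,Mat25b}. Theorem \ref{intro1} shows that the locus is not even a scheme when $K_X\equiv0$ and $n\ge2$. For a smooth projective surface without a genus one fibration, we show that (a) is equivalent to $\otimes$-ampleness of $\omega_X$ (Corollary \ref{cor:surface}).

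The proof has three steps.
\begin{itemize}
\item In a scheme, a specialization is detected by a function. On the Serre invariant locus, functions are central natural transformations (Section \ref{sec:functions}).
\item A moving $K$-trivial curve gives a notion of slope stability preserved by the Serre functor. Unless the curve is a fiber, refining this stability produces specializations that no function detects (Section \ref{sec:stability}). This is the main new step, and it works for any line bundle.
\item With the $K$-trivial curves under control, we study supports of Fourier--Mukai kernels by the methods of Kawamata \cite{Kaw02}, Toda \cite{Tod06} and Uehara \cite{Ueh19} (Section \ref{sec:rec}).
\end{itemize}

Ito's theorem holds over any field and without normality, whereas our arguments use normality and the ground field $\C$. We do not know whether (b) is needed when $n\ge4$. Without it, we obtain Theorem \ref{intro2} up to $K$-equivalence.

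\section{Functions on pt-spectra}\label{sec:functions}

Varieties are integral, separated and of finite type over $\C$. Functors between triangulated categories are exact and $\C$-linear.

\begin{notation}
Let $\cT=\Perf X$ for a variety $X$, and let $\tau$ be an autoequivalence. We follow \cite[Sections 2 and 3]{Ito25}.
\begin{enumerate}
\item A thick subcategory is \textbf{prime} if there is a smallest thick subcategory strictly containing it. We write $\langle-\rangle$ for the thick closure.
\item The \textbf{pt-spectrum} $\Spec^\tau\cT$ consists of the primes fixed by $\tau$. The sets $U(E)=\{\cP\mid E\in\cP\}$ form a basis of its topology.
\item The \textbf{center} $Z(-)$ of a triangulated category is the ring of endomorphisms of the identity functor that commute with the shift. For an open set $U$, take the center of the idempotent completion of $\cT/\bigcap_{\cP\in U}\cP$, modulo the elements that are nilpotent on each object. Sheafifying gives the structure sheaf.
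\item For a line bundle $\cL$, put $\tau_\cL=-\otimes\cL$. If $X$ is Gorenstein and proper, then $\Ser X=\Spec^{\tau_{\omega_X}}\Perf X$.
\end{enumerate}
If $\pi:\cT\to\cT'$ is a Verdier quotient up to direct summands, then $\pi^{-1}$ identifies the thick subcategories of $\cT'$ with those of $\cT$ containing $\ker\pi$. In particular, it takes primes to primes.
\end{notation}

The following result combines work of Balmer, Matsui and Matsukawa.

\begin{theorem}[{\cite[Theorem 2.6]{Ito25}}]\label{thm:open}
For a Gorenstein proper variety $X$, the map $x\mapsto\{E\mid E_x=0\}$ is an open immersion of ringed spaces $X\to\Ser X$.
\end{theorem}

The generic point goes to the subcategory $\eta_X$ of complexes whose support is not all of $X$. It is a maximal proper thick subcategory.

Now let us extract the consequence of being a scheme that we will use.

\begin{lemma}\label{lem:center}
Suppose $\Spec^\tau\cT$ is a scheme, and let $\cP\subsetneq\cP_0$ be two of its points. Then there are objects $E\in\cP$ and $C\in\cP_0\setminus\cP$ and an element $z\in Z(\cT/\mathcal I)$, where $\mathcal I=\bigcap_{\cP'\in U(E)}\cP'$, with the following properties for every thick subcategory $\cQ\supset\mathcal I$.
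\begin{enumerate}
\item The element $z$ is invertible on $\cT/\cQ$ if and only if $C\in\cQ$.
\item In $\cT/\cQ$, the element $z$ is nilpotent on every object of $\langle\cQ,C\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $\cP$ is a proper specialization of $\cP_0$. So on an affine neighborhood of $\cP$ there is a function that is a unit at $\cP_0$ but not at $\cP$. On a smaller neighborhood $U(E)$, it is represented by a central element $z$. Choose a split generator $G$ of $\cT$ and an exact triangle
\[
G\xrightarrow{z_G}G\xrightarrow{i}C\xrightarrow{\partial}G[1]
\]
in $\cT/\mathcal I$. The objects on which $z$ is invertible form a thick subcategory, which proves (i).

Naturality gives $z_Ci=0$ and $\partial z_C=0$. Hence $z_C$ factors through $\partial$, and $z_C^2=0$. The objects on which $z$ is nilpotent also form a thick subcategory, which proves (ii).

Finally, let $\cP'\in U(E)$. If the germ of $z$ at $\cP'$ is a unit, then $z$ is invertible on $\cT/\cP'$, so $C\in\cP'$. Conversely, $z$ is a unit on $U(E\oplus C)$ by (i). Therefore $C\in\cP_0\setminus\cP$.
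\end{proof}

\section{Fixed points arising from stability}\label{sec:stability}

In this section, $X$ is a normal proper variety.

\begin{definition}
A \textbf{degree function} is a nonzero homomorphism $\deg:\Cl X\to\Z$ that is nonnegative on effective divisors. A prime divisor of degree zero is called \textbf{null}. For example, restriction to the generic fiber of a curve fibration defines a degree function, the \textbf{fiber degree}.
\end{definition}

\begin{theorem}\label{thm:degree}
Let $\cL$ be a line bundle such that $\Spec^{\tau_\cL}\Perf X$ is a scheme. Then every degree function with $\deg\cL=0$ is proportional to the fiber degree of a curve fibration.
\end{theorem}

We fix a degree function for the rest of the section.

\subsection{Null divisors and a hereditary quotient}

Let $\F\subset\C(X)$ consist of the functions all of whose polar divisors are null. Since principal divisors have degree zero, $\F$ is a field. It is the intersection of the local rings of the non-null divisors, so it is a proper subfield that is algebraically closed in $\C(X)$.

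\begin{lemma}\label{lem:rational}
Let $k_0\subset\C$ be a countable algebraically closed field over which $X$ is defined.
\begin{enumerate}
\item The function $\deg$ is invariant under $\Aut(\C/k_0)$.
\item If a null divisor $D$ is not defined over $k_0$, then some nonzero $h\in\F$ vanishes along $D$ and has all its poles defined over $k_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Chow varieties of divisors on a projective resolution of $X$ defined over $k_0$. Each irreducible component is defined over $k_0$ and has a $k_0$-point. Any two of its points lie on the image of a smooth projective curve $T$. Pushing forward to $X$ gives effective divisors $D_t$ for $t\in T$ and a homomorphism $\Pic T\to\Cl X$. As $\Pic^0T$ is divisible, $\deg D_t$ is constant. This proves (i).

For (ii), choose $T$ so that $D=D_{t_1}$ and $D_{t_0}$ is defined over $k_0$. For $m\gg0$, the divisor $mt_0-t_1$ is linearly equivalent to an effective one. So there are $D'\ge0$ and $h$ with $\operatorname{div}h=D+D'-mD_{t_0}$, and this $h$ works.
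\end{proof}

\begin{lemma}\label{lem:point}
Either $\deg$ is proportional to a fiber degree, or there is a regular point $x\in X$ of codimension two that lies on no null divisor.
\end{lemma}

\begin{proof}
Let $X\dashrightarrow T$ correspond to $\F\subset\C(X)$. Suppose first that its relative dimension is one. Let $F$ be the smooth projective curve over $\F$ with function field $\C(X)$. Each non-null divisor defines a closed point of $F$. Every closed point arises in this way, since otherwise a nonconstant function with a pole only at that point would lie in $\F$.

Thus a resolution of $X\dashrightarrow T$ maps isomorphically to $X$ near its generic fiber $F$, and we get a curve fibration. The function $\deg$ factors through $\Pic F$. If $D\in\Pic^0F$ and $D_0$ has large degree on $F$, then $D_0+mD$ is effective for all $m\in\Z$. Hence $\deg D=0$, and $\deg$ is proportional to the fiber degree.

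Now suppose the relative dimension is at least two. Choose a smooth closed point at which $X\dashrightarrow T$ is a smooth morphism and which lies on no divisor defined over $k_0$. Take a subvariety of codimension two through this point that dominates $T$, and let $x$ be its generic point. Every nonzero element of $\F$ is a unit at $x$. By Lemma \ref{lem:rational}(ii), $x$ lies on no null divisor.
\end{proof}

The next construction is a variant of the quotient categories of Meinhardt--Partsch \cite{MP14}.

\begin{construction}\label{con:A}
Let $\mathcal U$ be the set of nonempty smooth open subsets $U\subset X$ that meet every non-null divisor. Put $\cA=\varinjlim_{U\in\mathcal U}\operatorname{coh}U$. By Thomason's localization theorem \cite{TT90}, the functor
\[
\pi:\Perf X\to\varinjlim_{U\in\mathcal U}\Perf U=D^b(\cA)
\]
is a Verdier quotient up to direct summands.

Every $U\in\mathcal U$ contains a quasi-projective member of $\mathcal U$, and hence a member that is a union of two affine open sets. After such shrinking, a given sheaf becomes an extension of a vector bundle by sheaves $\cO_D$ with $D$ an affine divisor. It follows that $\Ext^{\ge2}_\cA=0$. Consequently, taking cohomology identifies thick subcategories of $D^b(\cA)$ with \textbf{wide} subcategories of $\cA$, meaning those closed under kernels, cokernels and extensions \cite{Bru07}.

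Objects of $\cA$ have a rank and an integral degree. Nonzero torsion objects have positive degree. Torsion-free objects are represented by vector bundles and have duals. Such an object embeds in some $\cO(D)^{\oplus r}$, so the degrees of its subobjects are bounded above. Thus torsion-free objects have Harder--Narasimhan filtrations for the slope $\deg/\rk$. Semistable objects are understood to be torsion-free.

Let $\cA_0$ be the wide subcategory of semistable objects of degree zero. It has finite length, and we call its simple objects \textbf{stable}. For a set $\Sigma$ of stable objects, let $\cA^\Sigma\subset\cA_0$ consist of the objects with no composition factor in $\Sigma$.
\end{construction}

\subsection{Generic extensions}

From now on, we assume that a point $x$ as in Lemma \ref{lem:point} exists. Let $R$ be its local ring and $\m=(u,v)$ its maximal ideal. Every $U\in\mathcal U$ contains the punctured spectrum of $R$, on which every vector bundle is trivial. So a torsion-free object $E$ functorially determines a free $R$-module $E_x$.

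Let us call a collection of morphisms between torsion-free objects \textbf{bounded} if, for some $N$, all of them are nonzero modulo $\m^N$. A single nonzero morphism is bounded.

\begin{lemma}\label{lem:local}
Let $A,B\in\cA$ be torsion-free.
\begin{enumerate}
\item Given bounded collections $\{B'\to B\}$ and $\{A\to A''\}$, some $\xi\in\Ext^1(B,A)$ has nonzero image in every $\Ext^1(B',A'')$.
\item Let $M\in\cA_0$, and suppose $M\to B$ is nonzero on every nonzero subobject of $M$ in $\cA_0$. Then these restrictions form a bounded collection. The dual statement holds for a morphism $A\to M$ and the quotients of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), restriction to the punctured spectrum gives a natural map
\[
\Ext^1(B,A)\to\Hom_R(B_x,A_x)\otimes H^2_\m(R).
\]
It is surjective. Indeed, represent a class by an element of $\Hom_R(B_x,A_x)[1/uv]$. Use this element as a \v Cech cocycle for the cover by the complement of the prime divisor $\{u=0\}$ and a small neighborhood of its generic point.

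Let $N$ work for both collections, and put $l=\rk A\cdot\rk B$. Choose $\xi$ whose $l$ matrix entries at $x$ are
\[
\xi_i=u^{-2Ni}v^{-2N(l+1-i)}\in H^2_\m(R),\qquad 1\le i\le l.
\]
Suppose $\sum c_j\xi_j=0$ with $c_j\in R$. Multiplying by $u^{2N(i-1)}v^{2N(l-i)}$ kills all terms but the $i$th, and gives $c_i\in(u^{2N},v^{2N})$. Hence $\lambda\xi\beta\ne0$ whenever $\beta\in B_x$ and $\lambda\in A_x^\vee$ are nonzero modulo $\m^N$. By boundedness, we can take $\beta$ coming from $B'_x$ and $\lambda$ coming from $(A''_x)^\vee$. This proves (i).

For (ii), it suffices to consider stable subobjects, which have finitely many isomorphism classes $S$. The space $\Hom(S,M)$ is finite-dimensional over the division ring $\End S$. The maps whose composite with $M\to B$ vanishes modulo $\m^N$ form a decreasing sequence of subspaces with zero intersection. So this subspace is zero for $N\gg0$. The last statement follows by duality.
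\end{proof}

Part (ii) of the next result adapts the familiar argument that a subobject of a general object must be unobstructed; compare \cite{Sch92}.

\begin{proposition}\label{prop:ext}
\leavevmode
\begin{enumerate}
\item For $A,B\in\cA_0$, there is an extension $0\to A\to M\to B\to0$ such that every subobject of $M$ in $\cA_0$ either contains $A$ or is contained in $A$.
\item Let $A$ and $B$ be semistable with $\deg B=-\deg A>0$. Let $\Sigma$ be a countable set of stable objects of rank less than $\rk A+\rk B$. Then there is an extension $0\to A\to M\to B\to0$ with $M\in\cA^\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), Lemma \ref{lem:local} gives a class that remains nonzero in $\Ext^1(B',A'')$ for all nonzero subobjects $B'$ of $B$ and nonzero quotients $A''$ of $A$ in $\cA_0$. Suppose a subobject $M'$ of the corresponding extension is not comparable with $A$. Then it splits the induced extension with $B'=M'/(M'\cap A)$ and $A''=A/(M'\cap A)$, a contradiction.

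For (ii), let $d(M)\ge0$ denote the largest degree of a subobject of an extension $M$. Choose $M$, with class $e$, so that $d=d(M)$ is minimal. Consider the subobjects $M'\ne0,M$ of degree $d$; they are saturated. The maps $M'\to B$ and $A\to M/M'$ are nonzero, because nonzero subobjects of $A$ and proper subobjects of $M$ containing $A$ have negative degree.

These maps form bounded collections. If $d=0$, this is Lemma \ref{lem:local}(ii). If $d>0$, the subobjects of degree $d$ are closed under sums and intersections, and it suffices to look at the smallest and the largest one. So we may choose $\xi\in\Ext^1(B,A)$ with nonzero image in every $\Ext^1(M',M/M')$.

Represent $A,B,e,\xi$ on some $U\in\mathcal U$, with $A$ and $B$ locally free. Enlarge $k_0$ so that these data and the members of $\Sigma$ are defined over it. Take $t\in\C\setminus k_0$ and let $M_t$ be the extension with class $e+t\xi$. We claim:
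\begin{quote}
$(*)$ $M_t$ has no saturated subobject other than $0$ and $M_t$ that has degree at least $d$ and is defined over $k_0(t)$.
\end{quote}
To see this, let $\cM$ be the extension with class $e+s\xi$ on $U\times\mathbb A^1$, where $s$ is the coordinate on $\mathbb A^1$. Such a subobject spreads out to a saturated subsheaf $\cM'\subset\cM$. The quotient is flat over $\mathbb A^1$, and $\Pic(U\times\mathbb A^1)=\Pic U$. Hence the fiber $M'$ of $\cM'$ at $s=0$ is a subobject of $M$ of the same rank and degree. Its degree must be $d$. The self-extension $\cM/s^2\cM$ of $M$ has class
\[
M\to B\xrightarrow{\xi}A[1]\to M[1].
\]
Since $M'$ lifts to first order, this class vanishes in $\Ext^1(M',M/M')$. This contradicts the choice of $\xi$ and proves $(*)$.

By Lemma \ref{lem:rational}(i), the group $\Aut(\C/k_0(t))$ permutes the saturated subobjects of $M_t$ and preserves their degrees. An invariant one is defined over $k_0(t)$. If $d(M_t)>0$, then the smallest subobject of degree $d(M_t)\ge d$ contradicts $(*)$. Thus $M_t\in\cA_0$ and $d=0$. Applying $(*)$ to the socle, we see that $M_t$ is semisimple in $\cA_0$.

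Finally, suppose there is a nonzero map $S\to M_t$ with $S\in\Sigma$. Its poles are null. By Lemma \ref{lem:rational}(ii), after multiplying by an element of $\F$ we may assume that it is regular on a member of $\mathcal U$ defined over $k_0$. By flat base change, there is then a nonzero map $S\to M_t$ defined over $k_0(t)$. Its image contradicts $(*)$, since $\rk S<\rk M_t$. So $M_t\in\cA^\Sigma$.
\end{proof}

\subsection{Construction of fixed points}

Now suppose $\deg\cL=0$, so that $\tau=\tau_\cL$ permutes the stable objects. A finite union of orbits is countable and has bounded rank. So there are infinitely many orbits, by Proposition \ref{prop:ext}(ii) applied to $B=\cO(D)^{\oplus r}$ and $A=B^\vee$, with $D$ non-null and $r\gg0$.

\begin{definition}
A \textbf{weight} is a $\tau$-invariant integer-valued function $\theta$ on stable objects that is supported on finitely many orbits and takes both signs. We extend it additively to $\cA_0$. Following King \cite{Kin94}, let $\cA_\theta\subsetneq\cA_0$ be the wide subcategory of objects $E$ such that $\theta(E)=0$ and $\theta(E')\le0$ for all subobjects $E'$ in $\cA_0$.

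Let $\cP_0$, $\cP_\theta$ and $\cP^\Sigma$ be the thick subcategories of $\Perf X$ that correspond to $\cA_0$, $\cA_\theta$ and $\cA^\Sigma$ under Construction \ref{con:A}.
\end{definition}

\begin{proposition}\label{prop:prime}
For a weight $\theta$, the only thick subcategories strictly containing $\cP_\theta$ are $\cP_0$ and $\Perf X$. In particular, $\cP_\theta$ and $\cP_0$ are points of $\Spec^\tau\Perf X$.
\end{proposition}

\begin{proof}
Let $\cW\supsetneq\cA_\theta$ be wide, and let $\Sigma$ be the support of $\theta$. Since $\cA^\Sigma\subset\cA_\theta$, Proposition \ref{prop:ext}(ii) gives the following:
\begin{quote}
$(**)$ For semistable $A$ of negative degree and semistable $B$ of positive degree, there is an exact sequence $0\to A^{\oplus a}\to M\to B^{\oplus b}\to0$ with $a,b>0$ and $M\in\cA_\theta$.
\end{quote}

Suppose first that some $E\in\cW$ is not in $\cA_0$. Then either $\deg E<0$, or $E$ receives a nonzero map from a semistable $B$ of positive degree. In the second case, $(**)$ gives a map $M\to B\to E$ with $M\in\cA_\theta$ whose image has positive degree. Its kernel has negative degree. So in both cases $\cW$ contains an object of negative degree.

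This object has a semistable quotient $A$ of negative degree. By $(**)$, $A$ embeds in an object of $\cA_\theta$. Thus $A$ is the image of a morphism in $\cW$, and $A\in\cW$. Using $(**)$ again, we see that $\cW$ contains every semistable object of positive degree. It then contains the cokernels of $\cO(D)\to\cO(2D)$ for non-null $D$, and hence all torsion objects. Any semistable $E$ embeds in $E(mD)$ with torsion cokernel, so it lies in $\cW$ too. Therefore $\cW=\cA$.

Now suppose $\cW\subset\cA_0$. We work inside $\cA_0$, with $\theta$ in place of degree and length in place of rank. Proposition \ref{prop:ext}(i) shows that $(**)$ holds for this slope, and simple objects of both signs exist. The same argument shows that $\cW$ contains all semistable objects with $\theta>0$. By $(**)$, it contains those with $\theta<0$ as well. So it contains all simple objects, and $\cW=\cA_0$.
\end{proof}

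\begin{proof}[Proof of Theorem \ref{thm:degree}]
Suppose $\deg$ is not proportional to a fiber degree. By Lemma \ref{lem:point}, the results above apply. Choose a weight $\theta$, and let $E,C,z,\mathcal I$ be given by Lemma \ref{lem:center} for $\cP_\theta\subsetneq\cP_0$.

Choose an orbit $O$ outside the support of $\theta$ that contains no composition factor of the cohomology of $\pi(E)$ or $\pi(C)$. Let $\theta'=\theta+\mathbf 1_O$. Then
\[
\cQ:=\cP_\theta\cap\cP_{\theta'}=\cP_\theta\cap\cP^O=\cP_{\theta'}\cap\cP^O .
\]
Hence $E\in\cP_{\theta'}$ and $C\notin\cP_{\theta'}$. In particular $\mathcal I\subset\cQ$, so $z$ acts on $\Perf X/\cQ$.

Take $S\in O$ and $\tilde S\in\Perf X$ with $\pi(\tilde S)\cong S\oplus S[1]$. Consider the cone of $z_{\tilde S}$ in $\Perf X/\cQ$. It lies in $\cP_\theta/\cQ$, because $\tilde S\in\cP_\theta$. It also lies in $\cP^O/\cQ$ by Lemma \ref{lem:center}(i), because $C\in\cP^O$. So the cone is zero, and $z$ is invertible on $\tilde S$ modulo $\cP_{\theta'}$.

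On the other hand, $\tilde S\in\cP_0=\langle\cP_{\theta'},C\rangle$ by Proposition \ref{prop:prime}. By Lemma \ref{lem:center}(ii), $z$ is nilpotent on $\tilde S$ modulo $\cP_{\theta'}$. Thus $\tilde S\in\cP_{\theta'}$, which contradicts $\theta'(S)=1$.
\end{proof}

\section{Serre invariant loci and reconstruction}\label{sec:rec}

\subsection{Restrictions on $K$-trivial curves}

\begin{theorem}\label{thm:curves}
Let $X$ be a normal Gorenstein proper variety such that $\Ser X$ is a scheme. Then $X$ has at most one genus one fibration, and every $K$-trivial curve through a very general point is a fiber of such a fibration.
\end{theorem}

\begin{proof}
Suppose there are two genus one fibrations, corresponding to subfields $\F_1\ne\F_2$ of $\C(X)$. The sum of their fiber degrees vanishes on $\omega_X$, and its field $\F$ is $\F_1\cap\F_2$. Since $\C(X)$ has transcendence degree at least two over this field, Theorem \ref{thm:degree} gives a contradiction.

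Let $\mu:X'\to X$ be a resolution with $X'$ projective. Let $\gamma$ be the strict transform of a $K$-trivial curve through a very general point $p$. It moves in a covering family, so it is nonnegative on effective divisors. We first adjust it to vanish on the exceptional prime divisors $E_j$. Let $\gamma_j$ be a general complete intersection curve in a general fiber of $E_j\to\mu(E_j)$. For a prime divisor $D\ne E_j$ we have $\gamma_j\cdot D\ge0$, with strict inequality if $D\cap E_j$ dominates $\mu(E_j)$.

We need the following form of the negativity lemma: if $E=\sum e_jE_j$ satisfies $\gamma_j\cdot E\ge0$ for all $j$, then $E\le0$. Suppose not, and localize $X$ at a generic point of $\mu(\bigcup_{e_j>0}E_j)$. Choose a nonzero function vanishing on all $\mu(E_j)$, and let $W$ be its divisor on $X'$. Then $W$ has connected support and a non-exceptional component. Let $c>0$ be minimal with $cW-E\ge0$. By connectedness, some $E_j$ with $e_j>0$ meets the support of $cW-E$ without being contained in it. Then $0<\gamma_j\cdot(cW-E)=-\gamma_j\cdot E$, a contradiction.

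By Farkas' lemma, there are rational numbers $c_j\ge0$ such that $\gamma+\sum c_j\gamma_j$ vanishes on every $E_j$. A multiple of this class is a degree function on $X$ with $\deg\omega_X=0$. By Theorem \ref{thm:degree}, it comes from a curve fibration $f$, whose fibers have genus one by adjunction. As $f$ is unique, we may assume that it is defined at $p$. If $\gamma$ were not a fiber, some vertical divisor through $p$ would not contain it and would have positive degree. This is absurd.
\end{proof}

Next, let us rule out certain $K$-trivial curves that do not move.

\begin{proposition}\label{prop:flop}
Let $X$ be a smooth projective surface with a $(-2)$-curve, or a smooth projective threefold with a flopping contraction. Then $\Ser X$ is not a scheme.
\end{proposition}

\begin{proof}
Let $g:X\to\bar X$ be the contraction. Its fibers have dimension at most one, $Rg_*\cO_X=\cO_{\bar X}$, and $\omega_X=g^*\omega_{\bar X}$. The local ring $(R,\m)$ at a singular point of $\bar X$ is an isolated hypersurface singularity. By \cite[Theorem 2.14]{BKS18}, $Rg_*$ is a Verdier quotient onto $D^b(\operatorname{coh}\bar X)$. So $D^b(\operatorname{mod}R)$ is a Verdier quotient of $\Perf X$, and all its primes pull back to Serre invariant primes.

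Over a complete intersection, every nonzero thick subcategory of $D^b(\operatorname{mod}R)$ contains a nonzero perfect complex \cite[Theorem 9.4]{DGI06}. It therefore contains the Koszul complex $G$ on generators of $\m$ \cite{Nee92}. Thus $0$ is prime. Since the singularity is isolated, $R$ and $R/\m$ generate $D^b(\operatorname{mod}R)$ \cite{Orl11}. So there is a maximal proper thick subcategory $\cP_0$ containing $R$, and $R/\m\notin\cP_0$.

If $\Ser X$ were a scheme, Lemma \ref{lem:center} would give a central element $z$ of $D^b(\operatorname{mod}R)$ that is nilpotent on $G$ and invertible modulo $\cP_0$. Then $z$ is nonzero, hence invertible, on $R/\m$. So it is invertible on $G\in\langle R/\m\rangle$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:surface}
Let $X$ be a smooth projective variety.
\begin{enumerate}
\item If $\Ser X$ is a scheme, then $K_X$ or $-K_X$ is pseudoeffective.
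\item If $X$ is a surface without a genus one fibration, then $\Ser X$ is a scheme if and only if $\omega_X$ is $\otimes$-ample.
\end{enumerate}
\end{corollary}

\begin{proof}
If neither class is pseudoeffective, then $\dim X\ge2$, and some integral linear form on $N^1(X)$ vanishes on $K_X$ and is positive on every prime divisor. It is not proportional to a fiber degree, so (i) follows from Theorem \ref{thm:degree}.

In (ii), the ``if'' part is \cite[Proposition 3.5]{Ito25}. Conversely, by (i) we have a Zariski decomposition $\pm K_X=P+N$. Suppose $P^2=0$. Then some nonzero rational nef class is orthogonal to $K_X$: take $P$ if $P\not\equiv0$, and otherwise a big and nef class orthogonal to the components of $N$. Theorem \ref{thm:degree} would give a genus one fibration. So $\pm K_X$ is big. By Proposition \ref{prop:flop}, $X$ has no $(-2)$-curve. These two properties imply $\otimes$-ampleness by \cite[Theorem 1.5(i)]{IO25}.
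\end{proof}

\subsection{Reconstruction of varieties}

Let $X$ be a Gorenstein proper variety and $Y$ a variety with $\Perf X\simeq\Perf Y$. Then $Y$ is Gorenstein and proper \cite[Proposition 1.5]{SS12}. Since these categories have unique dg enhancements \cite{CNS22}, there is an equivalence $\Phi$ of Fourier--Mukai type \cite{Toe07}. Its kernel $\mathcal K$ has bounded coherent cohomology \cite{BNP17}.

Let $\Gamma\subset X\times Y$ be the support of $\mathcal K$, viewed as a correspondence, and let $\Gamma^t$ be its transpose. Put $\Lambda=\Gamma^t\circ\Gamma\subset X\times X$. Part (i) below follows Kawamata's argument in the smooth case, and part (ii) follows Ito's.

\begin{lemma}\label{lem:support}
\leavevmode
\begin{enumerate}
\item The kernel of $\Phi^{-1}$ has support $\Gamma^t$. For a closed point $x\in X$ and $j\ge1$, the closed set $\Lambda^j(x)$ is connected and contains $x$, and all curves in it are $K$-trivial.
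\item Suppose $\Ser X$ is a separated scheme and $\Phi(\eta_X)=\eta_Y$. Then $\Phi$ identifies the open subschemes $X$ and $Y$ of Theorem \ref{thm:open}.
\end{enumerate}
\end{lemma}

\begin{proof}
For a closed point $x$, let $G_x$ be the quotient of its local ring by a system of parameters. This is an indecomposable perfect complex. The support of $\Phi(G_x)$ is $\Gamma(x)$, which is therefore nonempty and connected. The identity
\[
\Hom^*(\Phi G_x,G_y)=\Hom^*(G_x,\Phi^{-1}G_y)
\]
shows that $\Phi^{-1}(G_y)$ has support $\Gamma^t(y)$. So this set is nonempty and connected too. This proves all of (i) except the statement on curves.

Compatibility with the Serre bimodules gives $\mathcal K\otimes p_X^*\omega_X\cong\mathcal K\otimes p_Y^*\omega_Y$ up to shift. Pull back the sum of the cohomology sheaves to the normalization of a curve in $\Gamma$, and compare degrees modulo torsion. We find that $p_X^*\omega_X$ and $p_Y^*\omega_Y$ have the same degree on the curve. Hence $\Gamma$ and $\Gamma^t$ preserve the class of closed sets all of whose curves are $K$-trivial.

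For (ii), both open subschemes are proper and connected, so both are connected components. They share a point, so they coincide.
\end{proof}

\begin{theorem}\label{thm:normal}
Let $X$ be a normal Gorenstein proper variety without a genus one fibration, and suppose $\Ser X$ is a separated scheme. If $Y$ is a variety with $\Perf X\simeq\Perf Y$, then $X\cong Y$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:curves} and Lemma \ref{lem:support}(i), we have $\Lambda(x)=\{x\}$ for very general $x$. Given a closed set $W\subsetneq X$, choose such an $x$ outside $W$. Then $\Gamma(W)$ misses $\Gamma(x)$, so $\Gamma(W)\ne Y$. Hence $\Phi(\eta_X)\subset\eta_Y$, and equality holds by maximality. Now apply Lemma \ref{lem:support}(ii).
\end{proof}

For genus one fibrations, we need the following known fact; compare \cite{HO22}. From now on, stability has its usual meaning on a curve, and torsion sheaves have slope $\infty$.

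\begin{lemma}\label{lem:genusone}
Let $F$ be a smooth projective curve of genus one over a field of characteristic zero. Every proper thick subcategory of $\Perf F$ is generated by stable sheaves of a single slope.
\end{lemma}

\begin{proof}
By Serre duality, an indecomposable sheaf is an iterated self-extension of a stable sheaf. The latter is the image of one of its endomorphisms. So every thick subcategory is generated by stable sheaves. Two stable sheaves of different slopes generate $\Perf F$. This can be checked over the algebraic closure, where an autoequivalence turns them into shifts of a torsion sheaf and a vector bundle.
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $X$ be a smooth projective variety such that $\Ser X$ is a scheme. Let $\delta$ be the period of its genus one fibration, and put $\delta=1$ if there is none.
\begin{enumerate}
\item The set $\FM(X)$ has at most $|(\Z/\delta)^\times/\{\pm1\}|$ classes under $K$-equivalence.
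\item If $\Ser X$ is separated or $\dim X\le3$, then $|\FM(X)|\le|(\Z/\delta)^\times/\{\pm1\}|$.
\end{enumerate}
\end{theorem}

The bound is $1$ for $\delta\in\{1,2,3,4,6\}$ and $\varphi(\delta)/2$ otherwise.

\begin{proof}
Call an equivalence $\Phi$ \textbf{birational} if some fiber of $\Gamma$ over $X$ or $Y$ is finite. In that case, $\Phi$ matches general skyscraper sheaves up to shift along a $K$-equivalence $X\dashrightarrow Y$; see \cite{Kaw02} and \cite[Remark 4.3]{Ueh19}. In particular, $\Phi(\eta_X)=\eta_Y$.

\emph{Step 1: generic fibers.} Suppose $\Phi:\Perf X\to\Perf Y$ is not birational. Then $\Lambda(x)\ne\{x\}$ for all $x$. By Theorem \ref{thm:curves}, there is a genus one fibration $f:X^\circ\to T$, and $\Lambda(x)$ contains the fiber $F_x$ through a very general point $x$. As $\Lambda$ is closed, it contains $X^\circ\times_TX^\circ$. Hence
\[
\Lambda^3(x)\supset f^{-1}f\bigl(\Lambda^2(x)\cap X^\circ\bigr).
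\]
The left side has dimension one at $x$, again by Theorem \ref{thm:curves}. So $F_x$ is open and closed in the connected set $\Lambda^2(x)$, and $\Lambda(F_x)=F_x$. After shrinking $T$ to an affine open set, this holds for all fibers.

Now $Y^\circ=\Gamma(X^\circ)$ is the complement of $\Gamma(X\setminus X^\circ)$, and $\mathcal K$ restricts to the kernel of an equivalence $\Perf X^\circ\simeq\Perf Y^\circ$. The endomorphism ring of this invertible kernel is both $H^0(X^\circ,\cO)=\cO(T)$ and $H^0(Y^\circ,\cO)$. This defines a morphism $Y^\circ\to T$ for which the equivalence is $\cO(T)$-linear and the restricted kernel is supported on $X^\circ\times_TY^\circ$. Its support is proper over $T$ and surjects onto $Y^\circ$, so $Y^\circ\to T$ is proper.

Localizing at $\F=\C(T)$ gives an $\F$-linear equivalence $\Perf X_\F\simeq\Perf Y_\F$, so $Y_\F$ is a curve of genus one. By \cite[Theorem 1.1]{AKW17}, $Y_\F\cong\Pic^e_{X_\F}$ for some $e$ prime to $\delta$. This curve depends only on $\pm e$ modulo $\delta$.

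\emph{Step 2: $K$-equivalence.} Choose an equivalence for each member of $\FM(X)$, taking the identity for $X$. Members with a birational equivalence are $K$-equivalent to $X$. In the separated case they are isomorphic to $X$, by Lemma \ref{lem:support}(ii). To the other members we attach the class $\pm e$ of Step 1, and to $X$ we attach $\pm1$. It suffices to compare two members $Y_1,Y_2$ with the same class.

There is a birational map $\phi:Y_1\dashrightarrow Y_2$ over $T$. Let $\Psi:\Perf Y_1\to\Perf Y_2$ be the composite equivalence, and let $\Gamma$ now denote the support of its kernel. If $\Psi$ is birational, we conclude as above. Otherwise, $\Gamma$ has positive-dimensional fibers and lies in $Y_1^\circ\times_TY_2^\circ$ over $Y_1^\circ$. After shrinking $T$, it therefore contains this fiber product, and hence the graph of $\phi$. So the two canonical classes are numerically equivalent on the graph. By the negativity lemma, $\phi$ is a $K$-equivalence, and in particular an isomorphism in codimension one. This proves (i).

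$K$-equivalent smooth projective varieties of dimension at most two are isomorphic. In dimension three they are connected by flops \cite[Theorem 4.6]{Kaw02}, which Proposition \ref{prop:flop} excludes. This proves (ii) for $\dim X\le3$.

\emph{Step 3: the separated case.} It remains to show that $\phi$ is an isomorphism when $\Psi$ is not birational. Let $M$ be a line bundle on $Y_1$ of fiber degree zero. By Lemma \ref{lem:genusone}, $\tau_M$ fixes every maximal thick subcategory of the perfect derived category of the generic fiber. So $\Psi\tau_M\Psi^{-1}$ fixes $\eta_{Y_2}$. By Lemma \ref{lem:support}(ii), it preserves the open subscheme $Y_2$. Hence it takes each skyscraper sheaf to a complex supported at one point, which is a shifted skyscraper sheaf by \cite[Lemma 4.5]{Huy06}.

Put $E_y=\Psi^{-1}(\cO_y)$. Every $E_y\otimes M^j$ with $j\in\Z$ is thus a shift of some $E_{y'}$. The cohomology sheaves of the $E_{y'}$ form a bounded family, so one fixed twist makes them all globally generated. Restricting to a curve $C$ in the support $\Gamma^t(y)$ of $E_y$ and letting $j\to\pm\infty$, we get $M\cdot C=0$.

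Let $p$ and $q$ be the projections from the normalized graph of $\phi$ to $Y_1$ and $Y_2$. Choose ample divisors $H_i$ on $Y_i$ of equal fiber degree. Put $H'=p_*q^*H_2$ and $M=\cO(H'-H_1)$. The divisor $N=p^*H'-q^*H_2$ is exceptional for both projections, and it is effective by the negativity lemma. If $q$ contracts a curve $C$, then $p(C)$ lies in some $\Gamma^t(y)$, so
\[
N\cdot C=H'\cdot p_*C=H_1\cdot p_*C>0 .
\]
Thus $N$ is $q$-nef, and the negativity lemma gives $N=0$. So $q$ contracts no curve and is an isomorphism. Then $\phi^{-1}$ is a small birational morphism to a smooth variety, hence an isomorphism.
\end{proof}

\subsection{Sharpness}

Finally, let us check that the exception in Theorem \ref{intro2} occurs. The following is a relative version of \cite[Theorem 4.11]{HO22}; compare the fiberwise description of relative spectra in \cite{Mat25a}.

\begin{proposition}\label{prop:family}
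Let $f:X\to T$ be a smooth projective morphism with fibers of genus one onto a smooth projective curve. Suppose $\omega_X$ is the pullback of an ample line bundle. Then
\[
\Ser X=\coprod_{\mu\in\mathbb Q\cup\{\infty\}}M_\mu ,
\]
where $M_\mu\to T$ is the relative moduli space of stable sheaves of slope $\mu$. In particular, $\Ser X$ is a separated scheme.
\end{proposition}

\begin{proof}
A universal twisted sheaf gives a $T$-linear equivalence $\Perf(M_\mu,\alpha_\mu)\simeq\Perf X$ \cite{Cal00}. Over an affine open subset of $M_\mu$, the twisted category is the perfect derived category of an Azumaya algebra. Its thick subcategories are classified by supports (cf.\ \cite{Mat25a}). Evaluation at the algebra identifies its center, modulo locally nilpotent elements, with the ring of functions. As in Theorem \ref{thm:open}, we get open immersions $M_\mu\to\Ser X$. Their images are disjoint because their generic points differ.

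Conversely, let $\cP$ be a Serre invariant prime. It is closed under tensoring with $f^*\Perf T$. Suppose that for some closed fiber $F$, the category $\Perf_FX$ of complexes supported on $F$ is not contained in $\cP$. Put
\[
\mathcal N=\{E\mid E\otimes\cO_F\in\cP\}\supset\cP .
\]
Modulo $\cP$, the natural map $E\to E(F)$ is invertible for $E\in\mathcal N$ and nilpotent for $E\in\langle\cP,\Perf_FX\rangle$. So these two subcategories intersect in $\cP$, and primeness gives $\cP=\mathcal N$. If there is no such closed fiber, let $F$ be the generic fiber.

In both cases, $\cP$ is the preimage of a proper thick subcategory of $\Perf F$. By Lemma \ref{lem:genusone}, $\cP$ is defined by a support condition on some $M_\mu$. So it is an intersection of points of $M_\mu$. Being prime, it is one of them.
\end{proof}

\begin{example}\label{ex:sharp}
Let $T$ be a very general curve of genus three, and let $\tilde T\to T$ be a connected \'etale cyclic cover of degree $\delta$ with generator $g$. Let $E$ be an elliptic curve with $\Aut(E,0)=\{\pm1\}$, and let $a\in E$ have order $\delta$. For $e\in\Z/\delta$, let $X_e$ be the quotient of $E\times\tilde T$ by $(p,t)\mapsto(p+ea,gt)$. Its canonical bundle is the pullback of $\omega_T$. By Proposition \ref{prop:family}, $X_e$ satisfies (a) and (b).

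An isomorphism $X_e\cong X_{e'}$ preserves the canonical fibration. It lies over $T$, since $\Aut T$ is trivial. So it lifts to a map $(p,t)\mapsto(\pm p+s(t),t)$ with $s(gt)=s(t)+(e'\mp e)a$. The map $\delta s$ descends to $T$, which has no nonconstant map to $E$. Hence $s$ is constant. Thus $X_e\cong X_{e'}$ if and only if $e'=\pm e$.

We have $X_e\cong\Pic^e_{X_1/T}$, so $X_1$ has period $\delta$. It has a multisection of degree $\delta$, so $X_e\in\FM(X_1)$ for $e$ prime to $\delta$ \cite{Bri98}. The bound of Theorem \ref{thm:smooth} is therefore attained for every $\delta$. These partners agree with the classification for surfaces in \cite{BM01}; the point here is that they occur under (a) and (b).

For $\delta\in\{2,3,4,6\}$, the components $M_0\cong X_0$ and $M_\infty\cong X_1$ are not isomorphic. So (c) fails, while Theorem \ref{intro2} still gives $\FM(X_1)=\{X_1\}$.
\end{example}

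\begin{question}
Let $X$ be a smooth projective variety of dimension at least four such that $\Ser X$ is a scheme. Is every Fourier--Mukai partner that is $K$-equivalent to $X$ isomorphic to $X$? By Theorem \ref{thm:smooth}(i), a positive answer would remove separatedness from Theorem \ref{intro2}.
\end{question}

\begin{thebibliography}{AKW17}
\bibitem[AKW17]{AKW17} B.~Antieau, D.~Krashen and M.~Ward, \emph{Derived categories of torsors for abelian schemes}, Adv. Math. 306 (2017).
\bibitem[Bal11]{Bal11} M.~Ballard, \emph{Derived categories of sheaves on singular schemes with an application to reconstruction}, Adv. Math. 227 (2011).
\bibitem[BKS18]{BKS18} A.~Bondal, M.~Kapranov and V.~Schechtman, \emph{Perverse schobers and birational geometry}, Selecta Math. 24 (2018).
\bibitem[BM01]{BM01} T.~Bridgeland and A.~Maciocia, \emph{Complex surfaces with equivalent derived categories}, Math. Z. 236 (2001).
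\bibitem[BNP17]{BNP17} D.~Ben-Zvi, D.~Nadler and A.~Preygel, \emph{Integral transforms for coherent sheaves}, J. Eur. Math. Soc. 19 (2017).
\bibitem[BO01]{BO01} A.~Bondal and D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. 125 (2001).
\bibitem[Bri98]{Bri98} T.~Bridgeland, \emph{Fourier--Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. 498 (1998).
\bibitem[Br\"u07]{Bru07} K.~Br\"uning, \emph{Thick subcategories of the derived category of a hereditary algebra}, Homology Homotopy Appl. 9 (2007).
\bibitem[C\u{a}l00]{Cal00} A.~C\u{a}ld\u{a}raru, \emph{Derived categories of twisted sheaves on Calabi--Yau manifolds}, Ph.D. thesis, Cornell University, 2000.
\bibitem[CNS22]{CNS22} A.~Canonaco, A.~Neeman and P.~Stellari, \emph{Uniqueness of enhancements for derived and geometric categories}, Forum Math. Sigma 10 (2022).
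\bibitem[DGI06]{DGI06} W.~Dwyer, J.~Greenlees and S.~Iyengar, \emph{Finiteness in derived categories of local rings}, Comment. Math. Helv. 81 (2006).
\bibitem[HO22]{HO22} Y.~Hirano and G.~Ouchi, \emph{Prime thick subcategories on elliptic curves}, arXiv:2112.13486.
\bibitem[HO24]{HO24} Y.~Hirano and G.~Ouchi, \emph{Fourier--Mukai loci of K3 surfaces of Picard number one}, arXiv:2405.01169.
\bibitem[Huy06]{Huy06} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.
\bibitem[IM24]{IM24} D.~Ito and H.~Matsui, \emph{A new proof of the Bondal--Orlov reconstruction using Matsui spectra}, arXiv:2405.16776.
\bibitem[IO25]{IO25} D.~Ito and N.~Olander, \emph{A derived category analogue of the Nakai--Moishezon criterion}, arXiv:2507.17681.
\bibitem[IO26]{IO26} D.~Ito and N.~Olander, \emph{Bondal--Orlov reconstruction for tame stacks with trivial generic stabilizer}, arXiv:2609.28867.
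\bibitem[Ito25]{Ito25} D.~Ito, \emph{Polarizations on a triangulated category}, arXiv:2502.15621.
\bibitem[Kaw02]{Kaw02} Y.~Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. 61 (2002).
\bibitem[Kin94]{Kin94} A.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).
\bibitem[Mat25a]{Mat25a} H.~Matsukawa, \emph{The spectrum of stable infinity categories with actions}, arXiv:2505.02724.
\bibitem[Mat25b]{Mat25b} H.~Matsukawa, \emph{Proper Fourier--Mukai partners of abelian varieties and points outside the Fourier--Mukai loci in Matsui spectra}, arXiv:2506.13527.
\bibitem[MP14]{MP14} S.~Meinhardt and H.~Partsch, \emph{Quotient categories, stability conditions, and birational geometry}, Geom. Dedicata 173 (2014).
\bibitem[Nee92]{Nee92} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology 31 (1992).
\bibitem[Orl11]{Orl11} D.~Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. 226 (2011).
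\bibitem[Sch92]{Sch92} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).
\bibitem[SS12]{SS12} C.~Sancho de Salas and F.~Sancho de Salas, \emph{Reconstructing schemes from the derived category}, Proc. Edinb. Math. Soc. 55 (2012).
\bibitem[Tod06]{Tod06} Y.~Toda, \emph{Fourier--Mukai transforms and canonical divisors}, Compositio Math. 142 (2006).
\bibitem[To\"e07]{Toe07} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).
\bibitem[TT90]{TT90} R.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.
\bibitem[Ueh19]{Ueh19} H.~Uehara, \emph{A trichotomy for the autoequivalence groups on smooth projective surfaces}, arXiv:1704.00292.
\end{thebibliography}

\end{document}
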